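\documentclass[prl,aps,10pt,twocolumn,tightenlines,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\bp}{\beta_\perp}
\newcommand{\bl}{\beta_\parallel}

\begin{document}

\title{Magnetic field slows down QCD string breaking but never stops it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that a QCD string perpendicular to a magnetic field cannot
break if $eB \gtrsim 16\,m_\pi^2$. We study the semiclassical breaking rate of
a long thin string of tension $\sigma$ by quarks of mass $m$ and charge $q$,
for any value of $qB/\sigma$ and any angle $\theta$ between the string and the
field. We find that there is no critical field, because the string takes up
the momentum which the Lorentz force gives to the quarks. The tunneling
exponent $\pi m^2/\sigma$ is multiplied by a factor lying between
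$1+\lambda^2/4$ and $1+\lambda^2$, where
$\lambda=|q|B\sin\theta/(\sigma^2+q^2B^2\cos^2\theta)^{1/2}$. We determine this
factor exactly at leading order for weak fields and for large $\lambda$. In a
strong perpendicular field the exponent is $8m^2q^2B^2/(\pi\sigma^3)$, while
for every other direction it stays bounded. At the proposed critical field the
exponent grows by only 8\%.
\end{abstract}


\maketitle

{\bf Motivation.}
The magnetic field in a noncentral heavy-ion collision at the LHC is estimated
to reach $eB\sim 15\,m_\pi^2$~\cite{Skokov}. A relativistic quark in such a
field feels a Lorentz force comparable with the tension of the QCD string. One
may therefore expect the field to affect the breaking of the string, which is
the elementary step of hadronization.

This question was raised by Chernodub~\cite{Chernodub}. He argued that a string
perpendicular to the field cannot break by creation of $u\bar u$ or $d\bar d$
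pairs above the respective critical values
\begin{equation}
eB^{(u)}_{\rm cr}\simeq 8\,m_\pi^2\,,\qquad
eB^{(d)}_{\rm cr}\simeq 16\,m_\pi^2\,,
\label{eq:old}
\end{equation}
so that an asymmetrically confining phase may appear.

Later work has concentrated on the unbroken string. Anisotropic confinement,
anticipated in Ref.~\cite{Miransky}, was found on the lattice~\cite{Bonati}
and followed up to $eB=9\,{\rm GeV}^2$~\cite{DElia}. Simonov and Trusov related
it to virtual $q\bar q$ holes in the string worldsheet, whose energy rises in a
perpendicular field~\cite{Simonov}. Real pair creation is well understood if
the string is replaced by a homogeneous electric or chromoelectric field. In
that case a sufficiently strong perpendicular magnetic field does switch the
process off~\cite{Schwinger,Hattori}. For a dynamical string the breaking rate
has been computed at $B=0$~\cite{Vilenkin}, including the
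prefactor~\cite{Monin} and the effect of worldsheet
excitations~\cite{Carragher}. We are not aware of a calculation with a
transverse magnetic field.

Below we find the field dependence of the tunneling exponent, using the same
ingredients as Ref.~\cite{Chernodub}: a thin string and massive charged quarks.
The thresholds~\eq{eq:old} are replaced by a finite suppression,
Eqs.~\eq{eq:main}, \eq{eq:weak} and \eq{eq:strong}. The mechanism is the recoil
of the string. The idea that recoil restores tunneling across a magnetic field
comes from condensed matter physics, where the momentum goes to
defects~\cite{Shklovskii} or to a bath of oscillators~\cite{Ao,Dykman}.

\vskip 2mm
{\bf String breaking as tunneling at $\mathbf{B=0}$.}
A gap of length $\ell$ in the string saves the energy $\sigma\ell$ and costs
$2m$. The quarks must thus tunnel to the distance $2m/\sigma$. In Euclidean
time $\tau$ their worldline bounds a hole in the worldsheet. A circular hole of
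radius $r$ has the action $2\pi mr-\pi\sigma r^2$, whose maximum
$\pi m^2/\sigma$ is the tunneling exponent~\cite{Vilenkin}. For general $B$ we
write the rate per unit length as
\begin{equation}
\Gamma\propto\exp\Bigl(-\frac{\pi m^2}{\sigma}\,f\Bigr)\,,\qquad f|_{B=0}=1\,.
\label{eq:rate}
\end{equation}

We consider the creation of a single pair on an infinite Nambu--Goto string at
zero temperature. The treatment is controlled in the limit $m^2/\sigma\to\infty$
at fixed
\begin{equation}
\beta=|q|B/\sigma\,.
\end{equation}
In this limit the hole is much larger than the string thickness, the quark spin
enters only the prefactor, and $|q|B\ll m^2$. We make the standard
semiclassical assumption that the exponent is the action at the lowest pass
leading out of the metastable state~\cite{Coleman}, see Eq.~\eq{eq:minimax}.
No further approximation is made. In particular, the bending of the string is
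not assumed to be small.

\vskip 2mm
{\bf Can a created quark move across the field?}
The argument of Ref.~\cite{Chernodub} is that the gap cannot exceed the
magnetic length $l=1/\sqrt{|q|B}$. The breaking is then forbidden for
$2m\geqslant\sigma l$, that is, for
\begin{equation}
\beta\geqslant\beta_{\rm cr}=\frac{\sigma}{4m^2}\,.
\label{eq:bcr}
\end{equation}
However, $l$ is the size of one Landau orbit. The energy of an orbit does not
depend on the position of its center, so the quark and the antiquark can be
arbitrarily far apart within the lowest Landau level. The actual obstacle is
momentum conservation. A quark displaced by $\delta x$ across the field
receives the momentum $qB\,\delta x$ in the other transverse direction. To move
far, it has to pass this momentum to the string.

An exact classical solution shows that it can do so. Let $\mathbf n$ be the
direction of the string, at an angle $0\leqslant\theta\leqslant\pi/2$ to
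$\mathbf B$, and define
\begin{gather}
\bp=\beta\sin\theta\,,\qquad \bl=\beta\cos\theta\,,\nonumber\\
N=\sqrt{1+\bl^2}\,,\qquad \lambda=\bp/N\,.
\label{eq:lambda}
\end{gather}
Consider a half-infinite string $\mathbf X(t,s)$ with a quark at $s=0$ and a
kink at $s=t$:
\begin{equation}
\mathbf X=
\begin{cases}
t\mathbf V+s(\mathbf n-\mathbf V)\,, & 0\leqslant s\leqslant t\,,\\
s\,\mathbf n\,, & s\geqslant t\,.
\end{cases}
\end{equation}
This solves the wave equation. The force on the quark vanishes if
$\sigma(\mathbf n-\mathbf V)+q\mathbf V\times\mathbf B=0$, which is the usual
boundary condition of a charged open string~\cite{Abouelsaood}. It implies
$\mathbf V\cdot(\mathbf n-\mathbf V)=0$, so both conformal gauge constraints
hold. Solving for $\mathbf V$ gives
\begin{equation}
\mathbf V\cdot\mathbf n=\mathbf V^2
=\cos^2\theta+\frac{\sin^2\theta}{1+\beta^2}=\frac{1}{1+\lambda^2}\,.
\label{eq:V}
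\end{equation}
For $\lambda>0$ the speed is less than one, and the solution is valid for any
quark mass. The end recedes without limit in any field. It remains to find how
often the ends are created.

\vskip 2mm
{\bf Tunneling action at nonzero magnetic field.}
We direct $\mathbf B$ along $z$ and take $\mathbf n=(\sin\theta,0,\cos\theta)$.
Let $\xi$ be the coordinate along the string and $\eta,y$ the transverse ones,
so that $x=\xi\sin\theta+\eta\cos\theta$. With lengths in units of $m/\sigma$
and the action in units of $m^2/\sigma$, a worldsheet with one hole has
\begin{equation}
S={\cal A}-{\cal A}_0+\oint ds-i\beta\oint x\,dy\,.
\label{eq:S}
\end{equation}
Here ${\cal A}$ is its area and ${\cal A}_0$ is the area of the flat unbroken
sheet. We now reduce Eq.~\eq{eq:S} to a real functional of the edge of the hole.

In the conformal gauge the worldsheet is the region $|\omega|\geqslant1$ of the
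complex plane, the area is $\frac12\int(\nabla X^\mu)^2$, and the coordinates
$X^\mu$ are harmonic. The edge is $\omega=e^{i\varphi}$. From now on a dot means
$d/d\varphi$ and $\oint$ means $\int_0^{2\pi}d\varphi$. A bounded harmonic
function with edge values $g=\sum_n g_ne^{in\varphi}$ contributes to the area
the amount
\begin{equation}
E[g]=\pi\sum\nolimits_n|n|\,|g_n|^2\,.
\end{equation}
This applies to $\eta$ and $y$. The Cauchy--Schwarz inequality gives
\begin{equation}
\Bigl|\oint g\,\dot h\Bigr|\leqslant2\sqrt{E[g]\,E[h]}\,.
\label{eq:CS}
\end{equation}

The combination $\zeta=\xi+i\tau$ grows at infinity:
\begin{equation}
\zeta=\kappa\omega+\frac{\zeta_1-\kappa}{\bar\omega}
+\sum_{n\geqslant2}\frac{\zeta_n}{\bar\omega^{n}}
+\sum_{n\leqslant0}\zeta_n\omega^n\,.
\end{equation}
Its contribution to the area density is $J+2|\partial_{\bar\omega}\zeta|^2$,
where $J$ is the Jacobian of the map $\omega\mapsto\zeta$. The integral of $J$
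is ${\cal A}_0-\oint\xi\dot\tau$, with
$\oint\xi\dot\tau=\pi\sum_n n|\zeta_n|^2$. The second term integrates to
$2\pi|\zeta_1-\kappa|^2+2\pi\sum_{n\geqslant2}n|\zeta_n|^2$, which is minimal
at $\kappa=\zeta_1$. Thus $\zeta$ contributes to ${\cal A}-{\cal A}_0$ the amount
\begin{align}
D&=2\pi\sum_{n\geqslant2}n|\zeta_n|^2-\oint\xi\dot\tau
\label{eq:D1}\\
&=E[\tau]+E[\xi]-2\pi|\zeta_1|^2\,.
\label{eq:D2}
\end{align}
As in Douglas' treatment of minimal surfaces~\cite{Douglas}, the conformal gauge
constraints follow from stationarity with respect to $\kappa$ and to the
parametrization of the edge. The edge functions may therefore be varied freely.

Next we write $\oint ds$ as the minimum of
$\oint[(\dot X^\mu)^2/2\varepsilon+\varepsilon/2]$ over
$\varepsilon(\varphi)>0$. The action becomes quadratic in $y$, and we use
\begin{align}
e^{-E[y]}&\propto\int{\cal D}w\;e^{-E[w]-i\oint w\dot y}\,,\nonumber\\
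e^{-\oint\dot y^2/2\varepsilon}&\propto
\int{\cal D}k\;e^{-\oint(\varepsilon k^2/2+ik\dot y)}\,.
\end{align}
This step is T-duality in $y$~\cite{Dai}. It is also the analog of the momentum
representation used for phonons in Ref.~\cite{Dykman}. The integral over $y$
sets $k+w-\beta x$ to a constant, which we absorb into $w$. Eliminating
$\varepsilon$, we arrive at the real action
\begin{gather}
W=D+E[\eta]+E[w]+\oint\sqrt{1+k^2}\,|\dot X|\,,
\label{eq:W}\\
k=\bp\xi+\bl\eta-w\,,\qquad
|\dot X|^2=\dot\tau^2+\dot\xi^2+\dot\eta^2\,.\nonumber
\end{gather}
The momentum $qBx$ supplied by the field is shared between the quark, which
keeps $mk$, and the string, which takes $mw$.

We call a continuous family of closed curves $(\tau,\xi,\eta,w)$ an escape path
if it starts at a point, where $W=0$, and if $W\to-\infty$ along it. The factor
$f$ in Eq.~\eq{eq:rate} is given by the lowest pass,
\begin{equation}
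\pi f=\inf_{\text{escape paths}}\ \max\,W\,.
\label{eq:minimax}
\end{equation}

A third form of $D$ will be useful. We choose the origin of $\varphi$ so that
the first harmonic of $\tau$ is $b\sin\varphi$ with $b\geqslant0$. We denote
by $a$, $\eta_c$ and $w_c$ the coefficients of $\cos\varphi$ in $\xi$, $\eta$
and $w$. Then
\begin{equation}
D=-\pi ab+E_>[\tau]+E_>[\xi]\,,
\label{eq:D3}
\end{equation}
where $E_>$ is the part of $E$ with $|n|\geqslant2$.

\vskip 2mm
{\bf Is there a critical magnetic field?}
We first bound $f$ from above. Take the ellipses
\begin{equation}
\tau=\rho\,p\sin\varphi\,,\quad
(\xi,\eta,w)=\rho\,(1,-\eta_0,w_0)\cos\varphi\,,
\label{eq:ellipse}
\end{equation}
with constants $p>0$, $\eta_0$, $w_0$ and with $0\leqslant\rho<\infty$. Here
$k=\rho k_0\cos\varphi$, where $w_0+\bl\eta_0+k_0=\bp$. The inequality
$\sqrt{1+k^2}\,|\dot X|\leqslant|\dot X|^2/2p+p(1+k^2)/2$ gives
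\begin{equation}
\frac W\pi\leqslant p+\frac{\rho^2}{2}
\bigl[w_0^2+\gamma\eta_0^2+pk_0^2-\gamma(p-1)\bigr]\,,
\label{eq:trial}
\end{equation}
where $\gamma=1+1/p$. We choose $(w_0,\eta_0,k_0)=\mu\,(1,\bl/\gamma,1/p)$ with
$\mu=\gamma\bp/(\gamma^2+\bl^2)$. The first three terms in the bracket then add
up to $\mu\bp$. The bracket is negative whenever
\begin{equation}
(p-1)\bigl[(1+1/p)^2+\bl^2\bigr]>\bp^2\,.
\label{eq:cond}
\end{equation}
For such $p$ the ellipses form an escape path with $W\leqslant\pi p$. The left
side of Eq.~\eq{eq:cond} increases from zero to infinity for $p\geqslant1$.
Hence $f\leqslant f_+$, where $f_+\geqslant1$ is the unique root of
\begin{equation}
f_+=1+\frac{\bp^2}{(1+1/f_+)^2+\bl^2}\,.
\label{eq:upper}
\end{equation}
The exponent is finite for every strength and direction of the field.
{\it There is no critical magnetic field.}

To bound $f$ from below we must allow holes of any shape. For $|v|\leqslant1$
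and $c_1^2+c_2^2\leqslant1$, two applications of the Cauchy--Schwarz inequality
give
\begin{align}
\sqrt{1+k^2}\,|\dot X|
&\geqslant vk\dot\tau+\sqrt{(1-v^2)\dot\tau^2+\dot\xi^2+\dot\eta^2}
\label{eq:v}\\
&\geqslant vk\dot\tau+\sqrt{1-v^2}\,\dot\tau\cos\varphi\nonumber\\
&\quad-(c_1\dot\xi-c_2\dot\eta)\sin\varphi\,.\nonumber
\end{align}
After substitution into Eq.~\eq{eq:W} the harmonics decouple. Those with
$|n|\geqslant2$ contribute a nonnegative amount if $v^2(1+\beta^2)\leqslant1$.
Indeed, by Eq.~\eq{eq:CS} their part of $v\oint k\dot\tau$ is at least
$-E_>[\tau]-v^2E_>[k]$, while
$E_>[k]\leqslant(1+\beta^2)(E_>[\xi]+E_>[\eta]+E_>[w])$. The first harmonics
leave us with
\begin{align}
\frac W\pi\geqslant{}& b\sqrt{1-v^2}+a\bigl[c_1-b(1-v\bp)\bigr]\nonumber\\
&+\frac{w_c^2}{2}-vb\,w_c+\frac{\eta_c^2}{2}+(vb\bl-c_2)\,\eta_c\,.
\label{eq:first}
\end{align}

Now pick $u\geqslant0$ and $0\leqslant\chi<\pi/2$ such that
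\begin{equation}
b_*\equiv\cos\chi+\bp u\geqslant u\sqrt{1+\beta^2}\,,
\label{eq:allowed}
\end{equation}
and set $v=u/b_*$. For a curve with $b\leqslant b_*$ we take
$(c_1,c_2)=(b/b_*)(\cos\chi,\sin\chi)$. The coefficient of $a$ in
Eq.~\eq{eq:first} vanishes. Minimizing over $w_c$ and $\eta_c$, and using
$(b/b_*)^2\leqslant b/b_*$, we get $W\geqslant\pi G\,b/b_*$, where
\begin{equation}
G=\sqrt{b_*^2-u^2}-\frac{u^2}{2}-\frac{(\bl u-\sin\chi)^2}{2}\,.
\label{eq:G}
\end{equation}
Since $W$ is bounded from below for $b\leqslant b_*$, every escape path must
cross $b=b_*$. Therefore
\begin{equation}
G(u,\chi)\leqslant f\leqslant f_+
\label{eq:both}
\end{equation}
for all $u$ and $\chi$ allowed by Eq.~\eq{eq:allowed}.

The choice $\chi=0$, $u=\lambda/2N$ is always allowed, because
$1+\beta^2=N^2(1+\lambda^2)$. It gives
$G\geqslant(1+3\lambda^2/4+\lambda^4/4)^{1/2}-\lambda^2/8\geqslant1+\lambda^2/4$.
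Together with Eq.~\eq{eq:upper} this yields
\begin{equation}
1+\frac{\lambda^2}{4}\leqslant f\leqslant1+\lambda^2\,.
\label{eq:main}
\end{equation}
Thus the tunneling is governed by the same parameter as the
drift~\eq{eq:V}. Since $\lambda\leqslant\tan\theta$, we also have
\begin{equation}
f\leqslant1/\cos^2\theta\qquad\text{for all }B\,.
\label{eq:angle}
\end{equation}
A large suppression is possible only for nearly perpendicular strings.

For small $\bp$ and any fixed $\bl$ the two bounds~\eq{eq:both} meet. With
$\sin\chi=\bl u/2$ and $u=O(\bp)$ one has
$G=1+\bp u-(1+\bl^2/4)u^2+O(\bp^4)$. Taking $u=2\bp/(4+\bl^2)$ and comparing
with Eq.~\eq{eq:upper}, we find
\begin{equation}
f=1+\frac{\bp^2}{4+\bl^2}+O(\bp^4)\,.
\label{eq:weak}
\end{equation}

As a check, let us take $\theta=\pi/2$ and forbid the recoil by setting
$w=\eta=0$. The bracket in Eq.~\eq{eq:trial} is then negative for
$p^2(1-\beta^2)>1$. In the lower bound, with $\chi=0$, only the square root in
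Eq.~\eq{eq:G} survives, and $v$ need only obey $v\leqslant\min(1,1/\beta)$.
Both bounds give $f=1/\sqrt{1-\beta^2}$ for $\beta<1$, and $f=\infty$
otherwise. This is the known exponent in homogeneous crossed fields with
$|q|E=\sigma$~\cite{Schwinger,Hattori}. Its threshold is removed by the recoil.

\vskip 2mm
{\bf How slow is the breaking in a very strong field?}
We now show that the coefficient of $\lambda^2$ tends to $8/\pi^2$ as
$\lambda\to\infty$, for any behavior of $\bl$.

For the upper bound we use the ellipses~\eq{eq:ellipse} with $p=\lambda^2$,
$w_0=\bp/N^2$ and $\eta_0=\bl w_0$. Then $k=0$, so the string takes all the
momentum. Since $w_0^2+\eta_0^2=\lambda^2$, the action is
$W=\rho L-\pi\lambda^2\rho^2/2$. Here $L$ is the perimeter at $\rho=1$, and
$L\leqslant4\lambda^2+4\sqrt{1+\lambda^2}$. Maximizing over $\rho$, we obtain
\begin{equation}
f\leqslant\frac{L^2}{2\pi^2\lambda^2}
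\leqslant\frac{8}{\pi^2}\Bigl(\lambda+\sqrt{1+\lambda^{-2}}\Bigr)^2\,.
\label{eq:strong:up}
\end{equation}
At the maximum $\rho\to4/\pi$. The gap in this configuration stays finite,
$8m/\pi\sigma$, while its duration in Euclidean time grows as $\lambda^2$.

No other shape does better at leading order. To see this, put
$\tilde w=(w-\bl\eta)/N$. Then $k=N(\lambda\xi-\tilde w)$ and
$E[\eta]+E[w]\geqslant E[\tilde w]$, so that
\begin{equation}
W\geqslant\widetilde W\equiv D+E[\tilde w]
+\oint\sqrt{1+(\lambda\xi-\tilde w)^2}\,|\dot\zeta|\,.
\label{eq:Wt}
\end{equation}
Since $W\geqslant-2\pi|\zeta_1|^2$, every escape path contains a curve with
$|\zeta_1|=2\lambda^2/\pi$. It suffices to show that
$\liminf\widetilde W/\lambda^2\geqslant8/\pi$ for any sequence of such curves
with $\lambda\to\infty$. We may pass to subsequences and assume that
$\widetilde W\leqslant C\lambda^2$ with a constant $C$. Using translations of
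$\tau$ and joint translations of $\xi$ and $\tilde w$, we write
\begin{equation}
\tau=\lambda^2T\,,\qquad\xi=\lambda^2(c+Y)\,,\qquad\tilde w=\lambda^3U\,,
\end{equation}
where $T$, $Y$ and $U$ have zero mean and $c$ is independent of $\varphi$.

First, the hole has to be narrow. By Eq.~\eq{eq:D2},
$\widetilde W+2\pi|\zeta_1|^2$ is a sum of nonnegative terms, and each of them
is $O(\lambda^4)$. Hence $E[T]$ and $E[Y]$ are bounded, while
\begin{equation}
E[U]\to0\,,\qquad\oint|c+Y-U|\,|\dot Y|\to0\,.
\end{equation}
For a smooth periodic function $\psi$ we have $E[\psi U]\to0$, so
$\oint\psi U\dot Y\to0$ by Eq.~\eq{eq:CS}. It follows that
\begin{equation}
\oint\dot\psi\,\bigl(cY+Y^2/2\bigr)=-\oint\psi\,(c+Y)\dot Y\to0\,.
\label{eq:psi}
\end{equation}
Since $E[Y]$ is bounded, a subsequence of $Y$ converges in $L^2$ to a function
$Y_\infty$ with zero mean and finite $E$. If $|c|\to\infty$, we divide
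Eq.~\eq{eq:psi} by $c$ and find that $Y_\infty$ is constant. If $c$ has a
finite limit $c_\infty$, then $(c_\infty+Y_\infty)^2$ is constant, so
$Y_\infty$ takes at most two values. A two-valued function with finite $E$,
that is, in the Sobolev space $H^{1/2}$, is constant~\cite{Brezis}. In both
cases $Y_\infty=0$.

Second, this fixes $T$. The first harmonic of $Y$ tends to zero, so
$a/\lambda^2\to0$, and the value of $|\zeta_1|$ gives $b/\lambda^2\to4/\pi$.
By Eq.~\eq{eq:D3}, $E_>[T]\leqslant(C\lambda^2+\pi ab)/\lambda^4\to0$. Thus
$E[T-(4/\pi)\sin\varphi]\to0$. The total variation is lower semicontinuous, and
therefore
\begin{equation}
E[T]\to\frac8\pi\,,\qquad\liminf\oint|\dot T|\geqslant\frac{16}{\pi}\,.
\label{eq:T}
\end{equation}

Finally, we apply the first inequality of Eq.~\eq{eq:v}, with $v=1/\lambda$, to
the integrand in Eq.~\eq{eq:Wt}:
\begin{align}
\widetilde W\geqslant{}&\Bigl(D+\oint\xi\dot\tau\Bigr)
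+\Bigl(E[\tilde w]-\frac1\lambda\oint\tilde w\dot\tau\Bigr)\nonumber\\
&+\sqrt{1-\lambda^{-2}}\oint|\dot\tau|\,.
\end{align}
The first bracket is nonnegative by Eq.~\eq{eq:D1}. The second is at least
$-E[\tau]/\lambda^2=-\lambda^2E[T]$ by Eq.~\eq{eq:CS}. Equation~\eq{eq:T} now
gives $\liminf\widetilde W/\lambda^2\geqslant8/\pi$, which matches
Eq.~\eq{eq:strong:up}. We conclude that
\begin{equation}
f=\frac{8\lambda^2}{\pi^2}\,[1+o(1)]\,,\qquad\lambda\to\infty\,.
\label{eq:strong}
\end{equation}
For a perpendicular string with $|q|B\gg\sigma$ this means
\begin{equation}
-\ln\Gamma\simeq\frac{8\,m^2q^2B^2}{\pi\,\sigma^3}\,.
\label{eq:final}
\end{equation}

\vskip 2mm
{\bf Size of the effect.}
We take the parameters of Ref.~\cite{Chernodub}, $m=300$~MeV and
$\sigma=(440\,{\rm MeV})^2$, and a perpendicular field $eB=16\,m_\pi^2$.
According to Eq.~\eq{eq:old} both flavors should be frozen there. One has
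$\beta_d=0.54$ and $\beta_u=1.08$. We substitute $\chi=0$ and $u=0.3$, $0.75$
into Eq.~\eq{eq:G}, and $p=1.079$, $1.40$ into Eq.~\eq{eq:cond}. This gives
\begin{equation}
1.077<f_d<1.079\,,\qquad1.36<f_u<1.40\,.
\label{eq:numbers}
\end{equation}
Although we have no closed form for $f$ at intermediate fields, the bounds fix
it here to within 3\%. The exponential factor in the rate drops to about $0.9$
of its $B=0$ value for $d$ quarks and to about $0.6$ for $u$ quarks.

For these parameters $\pi m^2/\sigma\approx1.5$ is not large. The prefactor,
which we have not computed, and the thickness of the string may then matter, so
the last two numbers are only estimates for real light quarks. We have also
left out the anisotropy of the tension caused by light sea quarks. It is about
15\% at $eB\sim1\,{\rm GeV}^2$~\cite{Bonati}, a field three times stronger. In
the controlled limit $m^2\gg\sigma$ the disagreement with Eq.~\eq{eq:bcr} is
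sharper still. By Eq.~\eq{eq:weak}, the exponent at $\beta=\beta_{\rm cr}$ is
shifted by only $\pi\sigma/64m^2$, which tends to zero.

\vskip 2mm
{\bf Possible lattice test.}
String breaking is seen on the lattice as an avoided crossing between the
string state and a state of two static-light mesons~\cite{Bali}. The same
measurement can be made in the magnetic backgrounds of
Refs.~\cite{Bonati,DElia}. We expect the crossing to survive for transverse
separations, with no feature at the fields~\eq{eq:old}. This test would be
qualitative, because Eq.~\eq{eq:final} refers to strings much longer than the
tunneling time, which is of order $\lambda^2m/\sigma$.

\vskip 2mm
{\bf Consequences for hadronization.}
At weak fields Eq.~\eq{eq:weak} gives, to exponential accuracy,
\begin{equation}
\frac{\Gamma_u}{\Gamma_d}\sim
\exp\Bigl[-\frac{\pi m^2(eB)^2}{12\,\sigma^3}\,\sin^2\theta\Bigr]\,.
\end{equation}
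The tunneling factor thus favors $d\bar d$ over $u\bar u$ pairs on strings
lying in the reaction plane. This tendency is opposite to the $u$-quark excess
suggested in Ref.~\cite{Chernodub}. It is moderate even at the peak LHC field,
Eq.~\eq{eq:numbers}, and it falls quadratically as the field decays. Long-lived
strings require both $|q|B\gg\sigma$ and, by Eq.~\eq{eq:angle}, an almost
perpendicular orientation. For $d$ quarks the first condition reads
$eB\gg30\,m_\pi^2$, which is beyond the estimate of Ref.~\cite{Skokov}.

\end{document}
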